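# Threshold and Divergent Gain of Spatiotemporal Stochastic Resonance in the Swift-Hohenberg Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Swift-Hohenberg equation with white noise and a slowly modulated control parameter exhibits stochastic resonance in any periodic box of dimension up to three. The gain in the signal-to-noise ratio of the heat flux diverges as the driving frequency $\omega$ goes to zero if and only if the modulation reaches the bifurcation point. When it crosses this point and a single roll pattern is critical, we obtain the exact resonance curve at exponentially weak noise, and the gain grows at least as $\omega^{-2}$.

---

Noise can make the response of a periodically driven system more regular. This effect, stochastic resonance (SR) [1,2], is usually identified by a maximum of the signal-to-noise ratio (SNR) as a function of the noise level. We measure its strength by the gain, the factor by which that maximum exceeds the SNR of the nearly noiseless system.

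In extended systems SR has mostly been studied in bistable media [3], where transitions between the wells are now under rigorous control [4]. Vilar and Rubí [5] reported a different form of it, spatiotemporal SR in the Swift-Hohenberg (SH) equation [6] with a control parameter oscillating about the onset of convection. Their simulations gave gains of up to 20 dB. Their scaling argument [5,7] replaces the cubic term by an effective damping, takes the sign of its effect from numerics, and assumes that the SNR falls at strong noise. Much is known about a single passage through such an instability: it is seeded by noise [8], its timing fluctuates as the logarithm of a Gaussian amplitude [9], and it is delayed when the parameter is swept [10,11]. We use these ideas below. To our knowledge, however, neither the existence of the maximum nor its height has been established analytically.

In this Letter we prove that the maximum exists at low frequency, find the exact condition for the gain to diverge, and compute the weak-noise resonance curve. We work with the full stochastic equation, with no amplitude or mean-field approximation.

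We consider, in a fixed periodic box of volume $V$ and dimension $d\le3$,

$$\frac{\partial\psi}{\partial t}=h(t)\psi-A\psi-g\psi^3+\xi(\vec r,t),\qquad h(t)=-\kappa+\alpha\sin\omega t. \tag{1}$$

The noise is Gaussian with zero mean and correlation $2D\delta(\vec r-\vec r\,')\delta(t-t')$, and $A=q(1+\nabla^2)^2-\lambda$, where $\lambda$ is the lowest eigenvalue of $q(1+\nabla^2)^2$ in the box. This is the model of Ref. [5] with $\lambda$ absorbed in $\kappa$, so that the bifurcation occurs at $h=0$. The parameters $\kappa,\alpha,q,g$ are positive. The real Fourier modes have eigenvalues $a_k\ge0$ under $A$. We call $n$ the number of critical modes ($a_k=0$) and $\gamma$ the smallest positive eigenvalue.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and product, $\|\cdot\|_p$ for the $L^p$ norm, $T=2\pi/\omega$ for the period, and an overbar for the period average. Positive constants $c,C$ are independent of $\omega$ and $D$ unless stated otherwise.

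The output is the convective heat flux $J=\|\psi\|^2$. In the statistically periodic state we define

$$\hat J=\overline{e^{i\omega t}\langle J\rangle},\qquad N=\lim_{t\to\infty}\frac1t\,{\rm Var}\int_0^te^{i\omega t'}J\,dt',\qquad R=\frac{|\hat J|^2}{N}. \tag{2}$$

Here $N$ is the background of the power spectrum at the driving frequency, and $R$ is the SNR up to a conventional factor. The gain is $\Gamma=\sup_DR/R_0$, with $R_0=\lim_{D\to0}R$. We shall prove three statements.

**(A)** For all parameter values, $R$ is continuous in $D$, the limit $R_0$ exists, and

$$R\le\frac{\alpha^2}{2D}\,\overline{\cos^2\omega t\,\langle J\rangle}\le C\,\frac{1+D^{4/(8-d)}}{D}. \tag{3}$$

**(B)** As $\omega\to0$, $\Gamma$ stays bounded if $\alpha<\kappa$, whereas $\Gamma\ge c/\omega$ if $\alpha\ge\kappa$. In the second case, for all small $\omega$, $R$ attains a global maximum at a finite nonzero $D$.

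The third statement concerns $\alpha>\kappa$ and $n=2$, that is, a single critical pair $\pm\vec k$. This is the generic case for rings and for oblique cells large enough to hold a roll. At constant $h=\mu$ there is then a branch of steady rolls $u_\mu$, constructed below, with flux $j(\mu)=\|u_\mu\|^2$. It is stable for $0<\mu<\mu_c$, where $\mu_c\ge\gamma$. In the phase variable $\tau=\omega t$, $h$ is positive between $\tau_-=\arcsin(\kappa/\alpha)$ and $\tau_+=\pi-\tau_-$. Let $H(\tau)=\int_{\tau_-}^\tau h\,d\tau'$ and $\Lambda=H(\tau_+)$. For $0<s<\Lambda$, define $\tau_s\in(\tau_-,\tau_+)$ by $H(\tau_s)=s$, and let $h_s$ be the value of $h$ there.

**(C)** Suppose that $h<\mu_c$ on $[\tau_s,\tau_+]$. If $\omega\to0$ and $\omega\ln D\to-2s$, then

$$\omega R\to F(s)=\frac{12}{\pi^3}\left[\frac{h_s}{j(h_s)}\right]^2\left|\int_{\tau_s}^{\tau_+}j(h)\,e^{i\tau}d\tau\right|^2 . \tag{4}$$

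The hypothesis always holds for $s$ close to $\Lambda$. Moreover $R_0\sim\omega/2\pi$, so that $\Gamma\ge c/\omega^2$ whenever $n=2$ and $\alpha>\kappa$.

We take from the standard theory of dissipative stochastic equations [12] that Eq. (1) has unique global solutions, that they depend differentiably on the forcing, and that for constant $h$ the Gibbs measure is stationary. Two estimates are used throughout.

The first is a comparison. Let $\psi$ solve Eq. (1), and let $\varphi$ solve it with the same noise and an extra force $r$, which we call its residual. Since $A\ge0$ and the cube is increasing,

$$\|\psi-\varphi\|(t)\le G(t,t_0)\|\psi-\varphi\|(t_0)+\int_{t_0}^tG(t,t')\|r(t')\|\,dt',\qquad G(t,t')=e^{\int_{t'}^th}. \tag{5}$$

The second bounds the moments. For $b\ge1$, let $z$ be the stationary solution of $\dot z=-(A+b)z+\xi$. It is a continuous Gaussian field with $\langle z^2\rangle=(D/V)\sum_k(a_k+b)^{-1}\le CDb^{d/4-1}$. Multiplying the equation for $f=\psi-z$ by $f$ and using Young's inequality gives

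$$\frac{d}{dt}\|f\|^2+c\|f\|_4^4\le C\left(1+\|z\|_4^4+\|bz\|_{4/3}^{4/3}\right). \tag{6}$$

Because $\|f\|^4\le V\|f\|_4^4$, for bounded $D$ all moments of $\|\psi\|$ are bounded after unit time, uniformly in $\omega$ and in the initial condition. With $b=1+D^{4/(8-d)}$ the right side of Eq. (6) has mean at most $Cb^2$, so $\langle J\rangle\le Cb$. This is the second inequality in Eq. (3).

As $\bar h=-\kappa<0$, $G$ decays exponentially at long times, and the periodic state is unique. A solution restarted from zero at time $t'$ is independent of the past. By Eq. (5), the covariance of $J(t)$ and $J(t')$ is therefore bounded by $G(t,t')$ times fourth moments of the fields, so $N$ exists. Comparing solutions at two noise levels, after correcting one of them by the difference of the two fields $z$, shows likewise that $\hat J$ and $N$ are continuous in $D$.

We begin with vanishing noise. The solution $y$ of the linearized equation has residual $gy^3$, so at fixed $\omega$ we have $\psi=y+O(D^{3/2})$ in every moment. Thus $R_0$ is the SNR of $y$. Its modes are independent and Gaussian, with variances

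$$v_k(t)=2D\int_{-\infty}^tG_k(t,t')^2dt',\qquad G_k=G\,e^{-a_k(t-t')}. \tag{7}$$

Hence $\hat J=\sum_k\overline{e^{i\omega t}v_k}$, and $N$ is the sum of the nonnegative terms

$$N_k=\frac4T\int_0^Tdt'\int_{t'}^\infty dt\;v_k(t')^2G_k(t,t')^2\cos\omega(t-t'). \tag{8}$$

We evaluate these expressions as $\omega\to0$. For $\alpha<\kappa$, $v_k$ tends to $D/(a_k-h)$, which increases with $h$. Then $|\hat J|/D$ has a positive limit and $N\le CD^2$, so $R_0\ge c$.

For $\alpha>\kappa$, the exponents in these integrals have one maximum per period. It corresponds to noise entering a critical mode at $\tau_-$ and being observed at the following $\tau_+$. By Laplace's method only a window of duration $O(\omega^{-1/2})$ around $\tau_+$ matters, and in it $v_k(t')G(t,t')^2\sim v_k(t)$. If $I$ is the integral of a critical $v_k$ over one period, then $T|\hat J|\sim nI$ and $TN\sim2nI^2$. Therefore

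$$R_0\sim\frac{n\omega}{4\pi}. \tag{9}$$

For $\alpha=\kappa$, direct integration gives

$$-\ln G(t,t')\ge c\,(t-t')\left[|h(t)|+\min\{\omega^2(t-t')^2,1\}\right].$$

A critical mode thus has $v_k\le CD\min\{\omega^{-2/3},1/|h|\}$. Within a time $\omega^{-2/3}$ of the zero of $h$ it has $G\ge c$ and $v_k\ge cD\omega^{-2/3}$. The other modes add $O(D)$, so $|\hat J|$ is of order $D\omega^{-1/3}$. In Eq. (8) the range $\omega(t-t')>1$ contributes exponentially little, and elsewhere the integrand is positive. Keeping only that window gives $N\ge cD^2\omega^{-5/3}$. Hence $R_0\le C\omega$ in this case too.

To control strong noise we prove the first inequality in Eq. (3). Bounds of this kind are known for weak signals [13]. We reach arbitrary amplitude by using a symmetry of the drive, in the spirit of Ref. [14].

Let $U(t',t)$ be the propagator of Eq. (1) linearized about $\psi$, so that $\|U\|\le G$. The Clark-Ocone formula [15] gives the variance of a differentiable functional of the noise as $2D\int\langle\|p(t)\|^2\rangle dt$. Here $p(t)$ is the functional derivative with respect to $\xi(t)$, averaged conditionally on the past of $t$. Applied to Eq. (2), it yields

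$$N=2D\,\overline{\langle\|p\|^2\rangle},\qquad p(t)=2\left\langle\int_t^\infty e^{i\omega t'}U(t',t)^\dagger\psi(t')\,dt'\;\Big|\;\text{past of }t\right\rangle . \tag{10}$$

If $N$ vanished, $p$ would vanish at almost all times. Splitting the integral at $t+\epsilon$, dividing by $\epsilon$ and letting $\epsilon\to0$ would then give $\psi(t)=0$, which is impossible. So $N>0$, also for the linearized equation, and $R$ is continuous.

Now replace $\sin\omega t$ by $\sin(\omega t+\tau_0)$. This shifts the periodic state in time and multiplies $\hat J$ by $e^{-i\tau_0}$. To first order it also amounts to adding the force $\tau_0\alpha\cos\omega t\,\psi$. Equating the two derivatives at $\tau_0=0$ gives

$$-i\hat J=\alpha\,\overline{\cos\omega t\,\langle(\psi,p)\rangle}.$$

The Cauchy-Schwarz inequality and Eq. (10) complete the proof of (A). In particular, the SNR decays at least as fast as $D^{-3/7}$ in one dimension and $D^{-1/3}$ in two.

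We can now prove (B). For $\alpha<\kappa$ we have $G(t,t')\le e^{-(\kappa-\alpha)(t-t')}$, and comparison with $y$ gives $\langle J\rangle\le CD$ for $D\le1$. For $D\ge1$ the same bound follows from Eq. (6). By Eq. (3), $R\le C$ for all $D$. Since $R_0\ge c$, the gain is bounded.

For $\alpha\ge\kappa$ it suffices to show that $R\ge c$ at $D=1$. We use coupling by change of measure [16]. Take two solutions whose difference is $w$, and during $0\le t<1$ add the force $w/(1-t)$ to pull one toward the other. Then $\|w(t)\|\le e^{\alpha}(1-t)\|w(0)\|$, so they meet at $t=1$ and the force is bounded. By Girsanov's theorem, the laws of two unforced solutions starting in a fixed ball therefore overlap by at least $c$ after unit time. By Eq. (6), any solution is in such a ball after unit time with probability at least $1/2$.

These bounds are uniform in $\omega$ and in the starting time. Doeblin's argument then gives exponential loss of memory in total variation. Together with the moment bounds, it shows that the covariance of $J$ is at most $Ce^{-c|t-t'|}$. Hence $N\le C$.

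The same mixing holds for constant $h$. Compare the driven and frozen equations on $[t-K,t]$ by Eq. (5), and let first $\omega\to0$ and then $K\to\infty$. This shows that $\langle J(t)\rangle$ approaches the Gibbs average $\langle J\rangle_{h(t)}$. That average is strictly increasing in $h$, with derivative ${\rm Var}\,J/2D$. Consequently

$${\rm Im}\,\hat J\to\frac1{2\pi}\int_0^{2\pi}\sin\tau\,\langle J\rangle_h\,d\tau>0 .$$

Thus $R\ge c$ at $D=1$, and $\Gamma\ge c/\omega$. For small $\omega$ the continuous function $R$ exceeds its limits at both $D\to0$ and $D\to\infty$, so it attains a maximum. This proves (B).

The much larger gain in (C) has a simple origin. In the linear regime the flux is a train of pulses of random height, which is why $R_0$ is only of order $\omega$. Saturation turns the random height into a random onset time, of order one, in a pulse of duration $1/\omega$. To make this precise we study in turn the steady rolls, a noiseless pulse, and the noisy dynamics.

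Let $\mathcal C$ be the space spanned by $\cos(l\,\vec k\cdot\vec r)$ with $l$ odd. It is invariant under the noiseless dynamics. On it, $A$ has the single zero mode $e_c=\sqrt{2/V}\cos\vec k\cdot\vec r$, followed by an eigenvalue $\gamma'\ge\gamma$. For $0<\mu<\gamma'$ the energy

$$E(f)=\tfrac12(f,(A-\mu)f)+\tfrac g4\|f\|_4^4$$

takes negative values on $\mathcal C$, so its minimizer there is a nonzero steady state.

Any nonzero steady state $u\in\mathcal C$ is a zero mode of $L^0=A-\mu+gu^2$, whose second eigenvalue on $\mathcal C$ is at least $\gamma'-\mu>0$. Hence $L^0\ge0$ on $\mathcal C$, with kernel spanned by $u$. The identity

$$E(f)-E(u)=\tfrac12(f,L^0f)+\tfrac g4\|f^2-u^2\|^2,$$

familiar from Ginzburg-Landau theory, shows that $\pm u$ are the only minimizers, and thus the only nonzero steady states in $\mathcal C$. The stability operator $L_\mu=L^0+2gu^2$ is strictly positive on $\mathcal C$, so $u=u_\mu$ depends smoothly on $\mu$.

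We define $\mu_c$ as the largest number not exceeding $\gamma'$ such that $L_\mu\ge0$ on all fields for $0<\mu<\mu_c$. To see that $\mu_c\ge\gamma$, split the fields into those even and those odd in $\vec r$. For $\mu<\gamma$, each of $L^0$ and $L_\mu$ has at most one nonpositive eigenvalue in each class, because both are bounded below by $A-\mu$. In the even class, $L^0$ has the zero mode $u$, so $L_\mu\ge L^0\ge0$. In the odd class, $L_\mu$ has the zero mode $\vec k\cdot\nabla u$, so again $L_\mu\ge0$.

Near the rolls Eq. (5) can be improved. Let $\mu$ range over a compact subset of $(0,\mu_c)$, let $f_1,f_2$ lie within distance $\epsilon$ of $u_\mu$, and put $w=f_1-f_2$. Then

$$\left(w,[A-\mu+g(f_1^2+f_1f_2+f_2^2)]w\right)\ge(w,L_\mu w)-C\epsilon\|w\|_\infty^2. \tag{11}$$

For $d\le3$, Sobolev's inequality gives $\|w\|_\infty^2\le C[(w,L_\mu w)+\|w\|^2]$. So, while both fields stay within a small distance $\epsilon$ of $u_{h(t)}$, Eq. (5) holds with the rate $h$ replaced by $C\epsilon$. If both lie in $\mathcal C$, it holds with a negative rate $-\ell$. We call this the *local comparison*. It applies equally to translates of $u_\mu$, including $-u_\mu$.

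We next describe a noiseless pulse. Times and phases with the same label are related by $\tau=\omega t$. We start each cycle at the phase $\tau_c\in(\tau_+-2\pi,\tau_-)$ where $H=\Lambda+\pi\kappa$. It exists because $H(\tau_+-2\pi)=\Lambda+2\pi\kappa$. Fix $\tau_1\in(\tau_-,\tau_s)$ and put $H_1=H(\tau_1)$. Let $\varphi_\rho$ be the noiseless solution with $\varphi_\rho(t_1)=\rho e_c$, and define

$$Y(\rho)=\int_{t_1}^{t_c+T}e^{i\omega t}\|\varphi_\rho\|^2dt,\qquad M=\frac{j(h_s)}{h_s}.$$

Suppose that $\omega\ln\rho\to H_1-s$. We claim that $\varphi_\rho$ approaches $\pm u_{h(t)}$ uniformly on $[t_2,t_3]$, for any fixed $\tau_s<\tau_2<\tau_3<\tau_+$, and that for $|\eta|\le1$

$$\omega Y(\rho)\to\int_{\tau_s}^{\tau_+}j(h)e^{i\tau}d\tau,\qquad Y(\rho e^\eta)-Y(\rho)=\eta Me^{i\tau_s}+o(1). \tag{12}$$

Define the onset time $t_*$ by $\rho\,G(t_*,t_1)=1$, so that $\omega t_*\to\tau_s$. On $[t_1,t_*]$ we have $h\ge c$. Comparison with zero and with the linear solution gives

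$$\|\varphi_\rho(t)\|\le G(t,t_*)\le e^{-c(t_*-t)},\qquad\|\varphi_\rho(t)-G(t,t_*)e_c\|\le CG(t,t_*)^3. \tag{13}$$

Let $\chi_K$ solve the equation frozen at $h_s$, with $\chi_K(-K)=e^{-h_sK}e_c$. In the same way, $\|\chi_K(t)-e^{h_st}e_c\|\le Ce^{3h_st}$. An error $Ce^{-3h_sK}$ at time $-K$ grows to at most $Ce^{h_s(t-2K)}$ at time $t$. Therefore $\chi_K$ converges to a solution $\chi$ as $K\to\infty$. For the same reason Eq. (13) implies that $\varphi_\rho(t_*+t)\to\chi(t)$ on bounded intervals.

The solution $\chi$ is not stationary, and it is a limit of solutions of negative energy. Its energy is thus negative, and the gradient flow carries it to a nonzero steady state in $\mathcal C$. We take this to be $u_{h_s}$, the other sign being equivalent.

Replacing $\rho$ by $\rho e^\eta$ advances $t_*$ by $\eta/h_s+o(1)$. By Eq. (13) and dominated convergence, the part of $Y(\rho e^\eta)-Y(\rho)$ accumulated up to $t_*+K$ equals

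$$e^{i\tau_s}\int_K^{K+\eta/h_s}\|\chi\|^2dt+o(1).$$

As $K\to\infty$ the first term tends to $\eta Me^{i\tau_s}$.

For large $K$, both solutions are within any prescribed $\epsilon$ of the roll at $t_*+K$. The moving roll $u_{h(t)}$ has residual $O(\omega)$. By the local comparison both solutions stay near it up to $t_2$, and their mutual distance is at most $2\epsilon e^{-\ell(t-t_*-K)}$. At $t_2$ they are within $O(\omega)$ of the roll and within $e^{-c_0/\omega}$ of each other, for some $c_0>0$. On $[t_2,t_3]$ the same argument, with a smaller $\ell$, preserves both properties.

After $t_3$ the distance grows at most by the factor $e^{[\Lambda-H(\tau_3)]/\omega}$. Choosing $\Lambda-H(\tau_3)<c_0/2$, we find that all times after $t_*+K$ contribute at most $C\epsilon+o(1)$ to the difference. This proves the second relation in Eq. (12).

The first follows on letting $\tau_2\to\tau_s$ and $\tau_3\to\tau_+$. The omitted intervals contribute arbitrarily little, by Eq. (13) and

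$$\frac{d}{dt}\|\varphi_\rho\|^2\le2h\|\varphi_\rho\|^2-2g\|\varphi_\rho\|_4^4\le2\|\varphi_\rho\|^2\left(h-\frac gV\|\varphi_\rho\|^2\right). \tag{14}$$

The claim has been proved along arbitrary sequences of $\rho$ and $\eta$. It is therefore uniform when $\ln\rho$ varies over a range $o(1/\omega)$.

We now restore the noise. We write $X\prec x$ if $\limsup\,\omega\ln\langle|X|^p\rangle^{1/p}\le x$ for every $p$, where $|X|$ means the norm if $X$ is a field. Powers of $\omega$ do not affect such estimates. Taking $b=1$, the supremum of $\|z\|_\infty$ over a cycle is $\prec-s$.

The field $z$ has residual $gz^3-(h+1)z$, and $h\le0$ between $t_+-T$ and $t_c$. Equation (5) thus gives $\psi(t_c)\prec-\min\{s,\pi\kappa\}$. Let $X$ be the integral of $e^{i\omega t}J$ over $[t_c,t_c+T]$. Restarting the solution from zero at the end of this cycle makes its future independent of $X$. The restart changes the total future flux by an exponentially small amount, because $\int_{t_c}^\infty G(t,t_c)\,dt\le CT$. Hence

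$$\hat J=\langle X\rangle/T,\qquad TN={\rm Var}\,X+o(1). \tag{15}$$

Let $y$ now be the linear solution with $y(t_c)=0$. Let $H_+$ equal zero before $\tau_-$ and $H$ afterwards. By Eq. (7), with lower limit $t_c$, we have $\|y\|_6\prec H_+-s$ on $[t_c,t_1]$. Equation (5) then gives

$$\psi-y\prec\max\left\{H-\Lambda-\pi\kappa-\min\{s,\pi\kappa\},\;3(H_+-s)\right\}.$$

All these exponents are negative, so this interval contributes exponentially little to $X$.

At $t_1$ the critical part of $y$ is $\sigma Z$, where $Z$ is a standard Gaussian vector in the plane of critical modes and $\omega\ln\sigma\to H_1-s$. The rest of $y(t_1)$ is $\prec H_1-s-\delta_1$, where

$$\delta_1=\min_{\tau_c\le\tau\le\tau_1}\left[H(\tau)+\gamma(\tau_1-\tau)\right],\qquad 0<\delta_1\le H_1 .$$

With $\delta=\min\{\delta_1,\pi\kappa,2(s-H_1)\}$ we obtain

$$\psi(t_1)-\sigma Z\prec H_1-s-\delta. \tag{16}$$

Let $\varphi$ be the noiseless solution with $\varphi(t_1)=\sigma Z$. It is a translate of $\varphi_\rho$ with $\rho=\sigma e^\zeta$ and $\zeta=\ln|Z|$. The field $\varphi+z$ has residual $r=g[(\varphi+z)^3-\varphi^3]-(h+1)z$, which obeys

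$$\|r\|\le C\|z\|_\infty\left(1+\|\varphi\|_4^2+\|z\|_\infty^2\right).$$

By Eq. (14), $\int\|r\|dt\prec-s$ over the rest of the cycle. For $w=\psi-\varphi-z$, Eqs. (5) and (16) give $\sup_{[t_1,t_2]}\|w\|\prec H(\tau_2)-s-\delta$. We choose $\tau_2>\tau_s$ so that this exponent is at most $-\delta/2$.

Outside an event of probability $O(\omega^4)$, we then have $|\zeta|\le4\ln(1/\omega)$, and the three quantities $\sup_{[t_1,t_2]}\|w\|$, $\sup\|z\|$ and $\int\|r\|dt$ are below $e^{-\delta/4\omega}$. Choose $\tau_3$ with $\Lambda-H(\tau_3)<\delta/16$. Then choose $\epsilon$ so that the rate in the local comparison obeys $C\epsilon(\tau_3-\tau_2)<\delta/16$.

On $[t_2,t_3]$, $\varphi+z$ stays within $\epsilon/2$ of the translated roll. As long as $\|w\|<\epsilon/2$, the local comparison gives $\|w\|\le2e^{-3\delta/16\omega}$, so this bound persists up to $t_3$. Afterwards $G\le e^{\delta/16\omega}$. Thus $w$ is exponentially small to the end of the cycle, and $X=Y(\sigma e^\zeta)+o(1)$. Adding up at most $1+|\zeta|$ increments of the form (12), we arrive at

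$$X=Y(\sigma)+Me^{i\tau_s}\zeta+o(1)\quad\text{in mean square}. \tag{17}$$

The exceptional event does not contribute to this limit. Indeed, $\omega X$ has bounded moments of all orders and $\omega Y(\sigma)$ is bounded, so by Hölder's inequality its share of the mean square is $O(\omega^{-2}\omega^3)$.

Finally, $|Z|^2/2$ is exponentially distributed, so ${\rm Var}\,\zeta=\pi^2/24$, the value familiar from passage-time statistics [9]. Equations (12), (15) and (17) give Eq. (4), which proves (C).

When $\alpha-\kappa<\mu_c$, Eq. (4) holds for every $s\in(0,\Lambda)$, and we can optimize it. Let $g_e=g\|e_c\|_4^4=3g/2V$. Comparing the energy of the roll with that of the multiples of $e_c$ gives

$$\mu j(\mu)\ge g\|u_\mu\|_4^4=-4E(u_\mu)\ge\mu^2/g_e .$$

The usual expansion $u_\mu=\sqrt{\mu/g_e}\,e_c+O(\mu^{3/2})$ shows that equality is approached as $\mu\to0$. Also $j'=2(u_\mu,L_\mu^{-1}u_\mu)>0$, so $j(h)$ decreases symmetrically away from $\tau=\pi/2$. By rearrangement, the modulus of the integral in Eq. (4) is at most $\int_{\tau_-}^{\tau_+}j(h)\sin\tau\,d\tau$. Hence $F(s)\le F(0^+)$, and with $\theta=\arccos(\kappa/\alpha)$,

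$$\liminf_{\omega\to0}\omega^2\Gamma\ge2\pi F(0^+)\ge\frac{24}{\pi^2}\,\alpha^2(\theta-\sin\theta\cos\theta)^2. \tag{18}$$

The last expression depends only on the modulation. By Eq. (3), any optimal noise level satisfies $D\le C\omega$.

These results apply to the one-dimensional system simulated in Ref. [5], a ring of length 32 with $q=\alpha=1$ and $\kappa=0.1+\lambda\simeq0.1013$. We need only check that $\mu_c\ge0.9$. Label the modes by their wave numbers $2\pi m/32$. The critical ones are $m=\pm5$, and all others have $a_m>0.145$. Furthermore $a_m>0.9$ for $m\equiv0,\pm1\pmod{10}$, $a_m>20$ for $|m|\ge12$, and $\gamma'>58.8$.

Write $u_\mu$ as $B\cos kx$ plus higher harmonics whose absolute amplitudes sum to $\beta B$. Put $\nu=3gB^2/4$ and $\Delta=(1+\beta)^3-1$. Projecting the steady equation on the first harmonic and on the others gives

$$|\mu-\nu|\le\tfrac43\nu\Delta,\qquad(\gamma'-\mu)\beta\le\tfrac13\nu(1+4\Delta).$$

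For $\mu\le0.9$ and $\beta\le0.006$, these imply $|\mu-\nu|\le0.025\nu$, $\nu\le0.93$ and $\beta<0.0058$. Since $\beta\to0$ as $\mu\to0$, the bounds hold by continuity for all $\mu\le0.9$.

The operator $L_\mu$ couples only modes that are congruent modulo 10. On the class of $\pm5$ it is nonnegative by the parity argument above, with $\gamma'$ in place of $\gamma$. On the classes $0,\pm1$ we have $A>\mu$. On the others we use

$$L_\mu\ge A-\mu-8\nu\beta+2\nu(1+\cos2kx).$$

This is a chain with nearest-neighbor coupling $\nu$. It has two adjacent inner modes with $|m|\le8$, and all its other modes have $|m|\ge12$. We apply $2|xy|\le|x|^2/20+20|y|^2$ to the bonds from an inner to an outer mode, and $2|xy|\le|x|^2+|y|^2$ to the rest. The remaining diagonal terms are at least $0.145-0.123\nu>0$ on inner modes and $19.1-19.05\nu>0$ on outer ones. Thus $\mu_c\ge0.9$.

For this ring Eq. (18) gives $\liminf\omega^2\Gamma\ge4.55$. At the frequency $\omega/2\pi=0.024$ used in Ref. [5], $4.55/\omega^2$ corresponds to 23 dB, against the reported 20 dB. The comparison is only indicative, since we have no error estimate at finite $\omega$.

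The proof of (C) also describes the spatial order. In the limit, the field is a randomly translated roll between $\tau_s$ and $\tau_+$, and zero in the rest of the cycle. The time-averaged structure factor therefore converges to

$$\frac1{2\pi}\int_{\tau_s}^{\tau_+}|\hat u_h|^2d\tau,$$

a line spectrum on the odd multiples of $\vec k$. The noise levels that produce the divergent gain thus also produce a sharp pattern of finite amplitude. For $D\to0$ at fixed $\omega$, by contrast, the structure factor vanishes in proportion to $D$.

The argument carries over to other systems with a supercritical bifurcation. For the real Ginzburg-Landau equation on a ring, $A=-\nabla^2$, the proof of (C) applies with $\mathcal C$ the constant fields. Here $j=V\mu/g$, and $L_\mu=-\nabla^2+2\mu$ is positive for every $\mu>0$. The seed $Z$ has one component, so ${\rm Var}\,\zeta=\pi^2/8$. For all $\alpha>\kappa$ and $0<s<\Lambda$ one obtains

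$$\omega R\to\frac4{\pi^3}\left|\int_{\tau_s}^{\tau_+}h\,e^{i\tau}d\tau\right|^2 .$$

To summarize, we have proved that the slowly modulated SH equation exhibits SR in every periodic box of dimension up to three, with a gain that diverges precisely when the modulation reaches the bifurcation. For a single critical roll pattern, the weak-noise resonance curve is determined by the steady heat flux through Eq. (4), and the gain is at least of order $\omega^{-2}$. We have not proved that noise levels outside the range of Eq. (4) cannot do better, so Eq. (18) is a lower bound. The limit of an infinite box, taken before $\omega\to0$, also remains open.

---

[1] R. Benzi, A. Sutera, and A. Vulpiani, J. Phys. A **14**, L453 (1981).

[2] L. Gammaitoni, P. Hänggi, P. Jung, and F. Marchesoni, Rev. Mod. Phys. **70**, 223 (1998).

[3] J. F. Lindner *et al.*, Phys. Rev. Lett. **75**, 3 (1995); F. Marchesoni, L. Gammaitoni, and A. R. Bulsara, Phys. Rev. Lett. **76**, 2609 (1996).

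[4] N. Berglund and R. Nader, "Stochastic resonance in stochastic PDEs," arXiv:2107.07292.

[5] J. M. G. Vilar and J. M. Rubí, Phys. Rev. Lett. **78**, 2886 (1997).

[6] J. Swift and P. C. Hohenberg, Phys. Rev. A **15**, 319 (1977).

[7] J. M. G. Vilar and J. M. Rubí, "Scaling concepts in periodically modulated noisy systems," arXiv:cond-mat/9711300.

[8] C. W. Meyer, G. Ahlers, and D. S. Cannell, Phys. Rev. Lett. **59**, 1577 (1987).

[9] F. Haake, J. W. Haus, and R. Glauber, Phys. Rev. A **23**, 3255 (1981).

[10] G. D. Lythe, Phys. Rev. E **53**, R4271 (1996).

[11] N. Berglund and B. Gentz, Probab. Theory Relat. Fields **122**, 341 (2002); N. Berglund and R. Nader, arXiv:2209.15357; F. Hummel, S. Jelbart, and C. Kuehn, arXiv:2207.03967.

[12] G. Da Prato and J. Zabczyk, *Ergodicity for Infinite Dimensional Systems* (Cambridge University Press, 1996); S. Cerrai, *Second Order PDE's in Finite and Infinite Dimension* (Springer, 2001).

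[13] J. Casado-Pascual *et al.*, Phys. Rev. E **67**, 036109 (2003); A. Dechant, "Finite-frequency fluctuation-response inequality," arXiv:2510.15228.

[14] T. Koyuk and U. Seifert, Phys. Rev. Lett. **122**, 230601 (2019).

[15] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed. (Springer, 2006).

[16] F.-Y. Wang, Ann. Probab. **35**, 1333 (2007).
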